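\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{\epsilon}
\newcommand{\claim}[1]{\smallskip\noindent{\bf Claim #1.} }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Asymptotic Size Ramsey Numbers of Starbursts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The starburst $S_n^{(k)}$ is obtained from $K_k$ by attaching $n$ pendant
edges to every vertex. Erd\H os, Faudree, Rousseau and Schelp (1978) asked
how its size Ramsey number grows for fixed $k$ and large $n$, and Conlon,
Fox and Wigderson (2023) showed that the order of magnitude is $k^3n^2$.
We prove that
$\hat r(S_n^{(k)})=\bigl(\frac12k^2(k-2)+o(1)\bigr)n^2$ for every fixed
$k\ge5$. Both bounds are obtained by reducing the question to a fractional
problem and solving the latter exactly.
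\end{abstract}

\section{Introduction}

Write $G\to F$ if every red-blue colouring of the edges of $G$ contains a
monochromatic copy of $F$. The {\em size Ramsey number} of $F$ is
$$\hat r(F)=\min\{e(G)\mid G\to F\}.$$

Erd\H os, Faudree, Rousseau and Schelp~\cite{efrs}, who introduced this
parameter, asked about its growth for four families: paths, complete
bipartite graphs, books and starbursts. Beck~\cite{beck} proved that it is
linear for paths, and Pikhurko~\cite{p1} found the asymptotics of
$\hat r(K_{s,n})$ for each fixed $s$.

This paper deals with the {\em starburst} $S_n^{(k)}$, which consists of a
clique on $k$ {\em centres}, each having $n$ {\em leaves} of its own.
According to~\cite{efrs}, if $n$ is large in terms of $k$, then
$\hat r(S_n^{(k)})$ lies between $\Omega(k^3n^2)$ and $O(k^4n^2)$. Conlon,
Fox and Wigderson~\cite{cfw} supplied a proof of the lower bound and, by
analysing a random graph, showed that
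$$\hat r(S_n^{(k)})=\Theta(k^3n^2).$$
This determines the function up to an absolute constant factor. As far as we
know, no asymptotic formula has been obtained for any $k\ge2$, or for
$k\to\infty$.

We will show (Corollary~\ref{main}) that
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\frac{\hat r(S_n^{(k)})}{n^2}=\frac{k^2(k-2)}2,
\qquad\mbox{for every $k\ge5$.}
\end{equation}
The lower bound is also valid for $k=4$. We do not determine the asymptotics
for $k=2,3,4$; see Section~\ref{further}.

The plan of the proof resembles that of Pikhurko~\cite{p1}, whose
presentation and terminology we adapt. One replaces graphs by
weights and colourings by fractional colourings, solves the resulting
problem, and returns to graphs by rounding and by dilating a weight. The
weight that we use is modelled on the join of a clique of order $(k-2)n$
and an independent set of order $n$. This is the shape behind the bound
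$\bigl(\frac12k(k-2)+o(1)\bigr)n^2$ for a star $K_{1,n}$ versus $K_k$,
see~\cite{p2}.

Two new difficulties arise. First, the leaves of a starburst must be
distinct, so the plain blow-ups of~\cite{p1} are too expensive. Random
graphs are also wasteful, because their neighbourhoods overlap. We dilate
instead along a quasirandom graph of density $1/k$ in which every large set
contains a $k$-clique with almost disjoint neighbourhoods. Second, for the
lower bound we use the standard colourings whose blue graph is
$(k-1)$-partite, but we need parts which combine a small set with a sparse
one. They give a convexity inequality for the process of deleting vertices
of maximum degree.

Some other ideas are borrowed. Concentration of measure is used to find
special configurations in all large sets, as in the construction of
Bollob\'as and Erd\H os~\cite{be}. Taking one or two vertices from a
cluster, depending on whether densities exceed $0$ or $1/2$, comes from
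Ramsey--Tur\'an theory~\cite{ehss}. The greedy step in Theorem~\ref{frac}
is a weighted form of the usual proof of the Caro--Wei bound.

\section{Some Definitions}

Throughout, $k\ge4$ is fixed and $S_n=S_n^{(k)}$. We write $\Gamma(v)$ for
the neighbourhood of $v$, $[k]=\{1,\dots,k\}$, $x_+=\max(x,0)$ and
$x_-=\max(-x,0)$. By Hall's theorem, a $k$-clique $Q$ of a graph is the set
of centres of a copy of $S_n$ provided that
\begin{equation}\label{eq:hall}
\Bigl|\bigcup_{v\in Q'}\Gamma(v)\Bigr|\ge |Q'|\,n+k,
\qquad\mbox{for all non-empty $Q'\subset Q$.}
\end{equation}

We begin with the notions needed for the lower bound. Let a graph $G$ and a
real $\nu>0$ be given. A {\em weight on $G$} is a function
$p:V(G)\to[0,1]$; sets are identified with their indicator functions. Put
$$\|p\|=\frac1{k\nu}\sum_{v\in V(G)}p(v),\qquad
d_p(v)=\frac1\nu\sum_{u\in\Gamma(v)}p(u).$$
Call $p$ {\em thin} if it is a sum of two weights, $p=p'+p''$, such that
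every $v$ with $p(v)>0$ satisfies
\begin{equation}\label{eq:thin}
d_p(v)\le1\qquad\mbox{or}\qquad\|p'\|+d_{p''}(v)\le1.
\end{equation}
In particular, $p$ is thin if $\|p\|\le1$, or if $d_p\le1$ on the support
of $p$.

For the upper bound, let
$$\psi(x)=1-(1-x/k)^k,\qquad b=\psi(1),\qquad\kappa=\psi(1)+\psi(1/2).$$
The function $\psi$ is increasing and concave on $[0,1]$, so
$\psi(x)\ge bx$ there. Also,
$$b>1-e^{-1}>5/8,\qquad\kappa>2-e^{-1}-e^{-1/2}>1.$$

A {\em split weight} is a finite set $I$, partitioned as $H\cup L$, with
positive reals $(w_i)_{i\in I}$ such that $w(H)=k-2$ and $w(L)=1$, where
$w(A)=\sum_{i\in A}w_i$. A {\em colouring} of it is a pair of symmetric
functions $c_1,c_2:I^2\to[0,1]$ which vanish on $L^2$, satisfy
$c_1+c_2\ge1$ outside $L^2$, and have $c_1(i,i)=c_2(i,i)=1$ for $i\in H$.
(As in~\cite{p1}, it is convenient to allow some slack.) Colour 1 is red
and colour 2 is blue. Define
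$$d_\alpha(i)=\sum_{j\in I}w_j\,c_\alpha(i,j),\qquad
\Psi_\alpha(i)=\sum_{j\in I}w_j\,\psi(c_\alpha(i,j)),\qquad\alpha=1,2.$$

A monochromatic starburst has two fractional counterparts. An element
$i\in H$ is {\em rich} if $\Psi_1(i)\ge1$ and $\Psi_2(i)\ge1$. For
$\{\alpha,\beta\}=\{1,2\}$, a {\em chain} of colour $\beta$ is a sequence
$(i_1,t_1),\dots,(i_l,t_l)$ in $I\times\{1,2\}$ such that, for each
$j\in[l]$,
\begin{itemize}
\item[(C1)] $c_\alpha(i_j,i_{j'})<1/t_j$ for all $j'>j$;
\item[(C2)] either $i_j\in H$ and $d_\beta(i_j)\ge2$, or $j=l$, $i_j\in L$
and $d_\beta(i_j)\ge1$;
\item[(C3)] if $t_j=2$, then $i_j\in H$ and $d_\alpha(i_j)\ge1$.
\end{itemize}
The $i_j$ are necessarily distinct. The {\em order} of the chain is
$t_1+\dots+t_l$. A chain of order more than $k$ yields one of order exactly
$k$: drop final terms and, if necessary, lower the last $t_j$ to $1$.

We will use the bounded differences inequality~\cite{mcd}: if $Z$ is a
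function of $m$ independent random variables, and changing any one of them
changes $Z$ by at most $c$, then
$\Pr(|Z-\mathbb EZ|\ge s)\le2\exp(-2s^2/(mc^2))$.

\section{From Weights to Graphs}

Thin weights give colourings without starbursts.

\begin{lemma}\label{round}
Fix $\e\in(0,1)$, let $n$ be large and put $\nu=(1-\e)n$. Let $G$ have at
most $2k^3n^2$ vertices. If there are thin weights on $G$ with
$p_1+\dots+p_{k-1}=1$, then $G\not\to S_n$.
\end{lemma}

\begin{proof}
Write $p_i=p_i'+p_i''$ as in~\eqref{eq:thin}. Place each vertex $v$
independently into exactly one of the sets $V_i',V_i''$, $i\in[k-1]$, with
respective probabilities $p_i'(v),p_i''(v)$. Let $V_i=V_i'\cup V_i''$.
Consider those of the $O(n^2)$ variables $|V_i'|$, $|\Gamma(v)\cap V_i|$,
$|\Gamma(v)\cap V_i''|$ whose mean is at most $kn$. By the Chernoff bound,
each exceeds its mean by more than $n^{2/3}$ with probability
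$e^{-\Omega(n^{1/3})}$. Fix an outcome in which none does.

Colour the edges inside the sets $V_i$ red and all other edges blue. There
is no blue $K_k$. A red $S_n$ would lie in one $V_i$. Each of its centres
has at least $n>\nu+n^{2/3}$ neighbours in $V_i$, so it satisfies the second
alternative in~\eqref{eq:thin}. Counting the leaves in $V_i'$ and in $V_i''$
separately, we find at most
$$k\nu\|p_i'\|+k\nu(1-\|p_i'\|)+(k+1)n^{2/3}<kn$$
of them, a contradiction.
\end{proof}

For the other direction we need a graph $F=F(m,t)$. Its vertex set is
$[m]\times\mathbb Z_k^m\times[t]$, of size $N=mk^mt$. The vertex
$(a,\xi,\tau)$ has {\em address} $a$ and {\em word} $\xi$. Distinct
vertices $(a,\xi,\tau)$ and $(a',\xi',\tau')$ are adjacent if
$$a=a'\qquad\mbox{or}\qquad\xi(a')=\xi'(a).$$
In the rest of this section $\Gamma$ refers to $F$. Call a vertex $v$
{\em typical} for a set $A$ if $|\Gamma(v)\cap A|$ differs from $|A|/k$ by
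at most $m^{-1/3}N$. The next lemma is the usual codegree criterion for
quasirandomness, cf.~\cite{cgw}.

\begin{lemma}\label{quasi}
For every $A\subset V(F)$, all but $O(m^{-1/3}N)$ vertices are typical
for~$A$.
\end{lemma}

\begin{proof}
Every degree is $N/k+O(N/m)$. Two vertices with different addresses have
$N/k^2+O(N/m)$ common neighbours, because on a vertex with a third address
they prescribe two different coordinates of its word. Only $N^2/m$ ordered
pairs share an address. Expanding the square, we get
$\sum_v(|\Gamma(v)\cap A|-|A|/k)^2=O(N^3/m)$, and the lemma follows.
\end{proof}

The following property distinguishes $F$ from a random graph.

\begin{lemma}\label{special}
Fix $\mu>0$, $\delta\in(0,1/k)$ and an integer $s$, and let $m$ be large.
Let $U\subset V(F)$ with $|U|\ge\mu N$, and let sets
$D_1(v),\dots,D_s(v)\subset\Gamma(v)$ be given for each $v\in U$. Then $U$
contains a $k$-clique $Q$ of $F$ such that
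\begin{equation}\label{eq:special}
\bigl|\,|D_j(v)\cap\Gamma(v')|-\delta|D_j(v)|\,\bigr|\le2m^{-1/5}N
\end{equation}
for all distinct $v,v'\in Q$ and all $j\in[s]$.
\end{lemma}

\begin{proof}
Choose $a$ and $\tau$ so that $A=\{\xi\mid(a,\xi,\tau)\in U\}$ has density
at least $\mu$ in $\mathbb Z_k^m$. Define $\gamma\in(0,1)$ by
$1-(1-\gamma)^2=k\delta$. Let $y$ be a random word with independent
coordinates, each of which is set to $0$ with probability $1-\gamma$ and
is otherwise chosen uniformly from $\mathbb Z_k$. Take a uniform word $z$
and copies $y_1,\dots,y_k$ of $y$, all independent, and put
$$\xi_i=z+(i,\dots,i)+y_i,\qquad v_i=(a,\xi_i,\tau),\qquad i\in[k].$$

First we show that
\begin{equation}\label{eq:hit}
\Pr(\xi_1,\dots,\xi_k\in A)\ge e^{-O(\sqrt m)}.
\end{equation}
The function $f(x)=\Pr(x+y\in A)$ has average at least $\mu$, so the set
$A'=\{x\mid f(x)\ge\mu/2\}$ has density at least $\mu/2$. Apply the bounded
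differences inequality to the Hamming distance from a uniform word to $A'$.
The lower tail shows that its mean is $O(\sqrt m)$. The upper tail then
shows that all but a $1/(2k)$ fraction of words are within distance
$O(\sqrt m)$ of $A'$. Changing one coordinate changes $f$ by a factor of at
most $k/\gamma$. Hence, with probability at least $1/2$, all $k$ numbers
$f(z+(i,\dots,i))$ are at least $e^{-O(\sqrt m)}$. The $\xi_i$ are
independent given $z$, so~\eqref{eq:hit} follows.

Let $i\ne i'$. Since $z$ is uniform, $\xi_{i'}-\xi_i$ is independent of
$\xi_i$. Its coordinates are independent, and each is zero with probability
$(1-(1-\gamma)^2)/k=\delta$. In particular, $\Pr(v_i=v_{i'})=\delta^m$.
Condition on any value of $\xi_i$ in $A$. A vertex of $D_j(v_i)$ with
address $a'\ne a$ is adjacent to $v_{i'}$ if and only if
$\xi_{i'}(a')=\xi_i(a')$. There are $N/m$ vertices with each address. By the
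bounded differences inequality, \eqref{eq:special} fails for $v_i,v_{i'},j$
with probability at most $2\exp(-2m^{3/5})$.

For large $m$ the sum of all these failure probabilities is less than the
bound in~\eqref{eq:hit}. Distinct vertices with the same address are
adjacent, so some outcome gives the required clique.
\end{proof}

We can now dilate split weights.

\begin{theorem}\label{transfer}
Suppose that every colouring of every split weight has a rich element or a
chain of order $k$. Then
$\hat r(S_n)\le\bigl(\frac12k^2(k-2)+o(1)\bigr)n^2$.
\end{theorem}

\begin{proof}
Fix $\e\in(0,1/2)$. Choose $\delta>0$ small in terms of $k$ and $\e$, and
then $\eta>0$ small in terms of $\delta$. As $n\to\infty$, let $m$ tend to
infinity through multiples of $k-1$, so slowly that $mk^m=o(n)$. Choose $t$
so that $F=F(m,t)$ has $N=(1+2\e+o(1))k(k-1)n$ vertices. Let $V_L$ consist
of the vertices with address at most $m/(k-1)$, and let $V_H$ be its
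complement. Obtain $G$ from $F$ by deleting all edges inside $V_L$. Then
$$e(G)=\Bigl(\frac1k+o(1)\Bigr)\Bigl(1-\frac1{(k-1)^2}\Bigr)\frac{N^2}2
=\bigl((1+2\e)^2+o(1)\bigr)\frac{k^2(k-2)}2\,n^2.$$
As $\e$ is arbitrary, it suffices to show that $G\to S_n$ for large $n$.
Suppose that some colouring of $G$ has no monochromatic $S_n$.

Call a pair of disjoint sets $A,B$ {\em regular} if the density of each
colour changes by at most $\eta$ on passing to any subsets of sizes at
least $\eta|A|$ and $\eta|B|$. Szemer\'edi's Regularity Lemma for two
colours (see~\cite{ks}) gives disjoint clusters of equal size, each inside
$V_H$ or $V_L$, which cover all but $\eta N$ vertices and such that all but
an $\eta$ fraction of their pairs are regular. The number of clusters is at
least $1/\eta$ and is bounded independently of $n$.

Discard the clusters which form irregular pairs with more than a
$\sqrt\eta$ fraction of the others. After discarding a few more (an
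$O(\sqrt\eta)$ fraction in all), we are left, for some $q$, with $(k-2)q$
clusters $V_i\subset V_H$, $i\in H$, and $q$ clusters $V_i\subset V_L$,
$i\in L$. Each has size $M/q$, where
$$M\ge(1+\e)kn.$$
For each $i$, at most $\delta q$ of the pairs $(V_i,V_j)$ are irregular,
where we count $(V_i,V_i)$ as irregular. Setting $w_i=1/q$ makes
$I=H\cup L$ a split weight.

Let $p_\alpha(i,j)$ be the density of colour $\alpha$ between $V_i$ and
$V_j$. Put $c_\alpha=0$ on $L^2$ and, outside $L^2$,
$$c_\alpha(i,j)=\begin{cases}
\min(1,\,kp_\alpha(i,j)+\delta),&\mbox{if $(V_i,V_j)$ is regular,}\\
1,&\mbox{otherwise.}\end{cases}$$
By Lemma~\ref{quasi}, we have $kp_1(i,j)+kp_2(i,j)=1+o(1)$ for distinct
$i,j$ not both in $L$. Thus $(c_1,c_2)$ is a colouring.

\claim1 Let $i\in I$, $\alpha\in\{1,2\}$ and $s\in[k]$. Choose $s$ vertices
of $V_i$ uniformly and independently. With probability at least
$1-k\sqrt\eta$, the union of their colour-$\alpha$ neighbourhoods has size
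at least
\begin{equation}\label{eq:cover}
M\sum_{j\in I}w_j\bigl(1-(1-c_\alpha(i,j)/k)^s\bigr)-2k\delta M.
\end{equation}

\smallskip
Indeed, let $(V_i,V_j)$ be regular and $p=p_\alpha(i,j)$. Expose the
vertices one by one. While the uncovered part of $V_j$ has size at least
$\eta|V_j|$, the next neighbourhood covers at least a $p-\eta$ fraction of
it, except with probability at most $\eta$. So, except with probability at
most $k\eta$, the fraction of $V_j$ finally covered is at least
$$1-(1-p)^s-k\eta\ \ge\ 1-(1-c_\alpha(i,j)/k)^s-\delta-k\eta.$$
By Markov's inequality, with probability at least $1-k\sqrt\eta$ the
exceptional $j$ form at most a $\sqrt\eta$ fraction of $I$. Including the
irregular pairs, the total loss is at most
$((k-1)(\delta+k\eta+\sqrt\eta)+\delta)M\le2k\delta M$. This proves Claim~1.

\claim2 There is no rich element.

\smallskip
Suppose that $i$ is rich. By concavity in $s$, we have
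$1-(1-x/k)^s\ge\frac sk\psi(x)$. Hence~\eqref{eq:cover} is at least
$(s/k-2k\delta)M\ge sn+k$, for both colours and all $s\in[k]$. Let $R$ be
the Ramsey number of $K_k$, and choose $R$ independent uniform vertices of
$V_i$. By repeated use of Lemma~\ref{quasi}, they form an $R$-clique with
probability $k^{-R(R-1)/2}+o(1)$. By Claim~1, with probability at least
$1-2^{R+1}k\sqrt\eta$, any $s\in[k]$ of them together have at least $sn+k$
neighbours in each colour. As $\eta$ is small, both events can occur at
once. The $R$-clique contains a monochromatic $K_k$, which
satisfies~\eqref{eq:hall} in its colour. This contradiction proves Claim~2.

\smallskip
So there is a chain $(i_1,t_1),\dots,(i_l,t_l)$ of order $k$, say a blue
one. We build a blue $K_k$ in $l$ steps, taking $t_j$ vertices from
$V_{i_j}$ at Step~$j$. Let $d=\lceil(2+\e)n\rceil$. For every vertex $v$ of
blue degree at least $d$, fix a set $D(v)$ of $d$ blue neighbours.

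Before Step~$j$, let $C_{j'}$, for $j'\ge j$, consist of the vertices of
$V_{i_{j'}}$ joined in blue to all vertices chosen so far. Each step will
retain at least a $\theta=\delta^2/(2k)$ fraction of every later set. Thus
$|C_{j'}|\ge\theta^kM/q$, and $\theta^k$ is much larger than $k\sqrt\eta$.
Let $U$ consist of those $v\in C_j$ for which
\begin{itemize}
\item[(a)] for each $\alpha$ with $d_\alpha(i_j)\ge1$, the colour-$\alpha$
degree of $v$ is at least $(1+\e/2)\,d_\alpha(i_j)\,n$;
\item[(b)] for each $j'>j$, $v$ has at least
$(1-1/t_j+\delta/2)\,|C_{j'}|/k$ blue neighbours in $C_{j'}$;
\item[(c)] $v$ is typical for each $C_{j'}$, $j'>j$, and for each union of
sets $D(u)$ belonging to previously chosen vertices $u$.
\end{itemize}
By (C1), the pair $(V_{i_j},V_{i_{j'}})$ is regular and
$kp_2(i_j,i_{j'})\ge1-1/t_j+\delta-o(1)$. So (b) excludes at most
$k\eta M/q$ vertices. By Claim~1 with $s=1$, (a) excludes at most
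$2k\sqrt\eta M/q$ vertices. By Lemma~\ref{quasi}, (c) excludes $o(N)$
vertices. Hence $|U|\ge|C_j|/2=\Omega(N)$. If $i_j\in H$, then $D(v)$ is
defined for all $v\in U$, by (a) and (C2).

If $t_j=1$, choose any vertex of $U$. By (b), enough of each $C_{j'}$ is
retained.

Let $t_j=2$, so that $U\subset V_H$. Apply Lemma~\ref{special} to $U$,
associating with $v$ the sets $\Gamma(v)$ and $D(v)$ and, for each $j'>j$,
the set $\Gamma(v)\cap C_{j'}$ and the blue neighbourhood of $v$ in
$C_{j'}$. We obtain a $k$-clique $Q$ of $G$. Each vertex of $Q$ shares at
most $(k-1)\delta N/k+o(N)\le\e n/4$ neighbours with the other vertices of
$Q$. By (a) and (C3), its red degree is at least $(1+\e/2)n$. So $Q$
satisfies~\eqref{eq:hall} in red, and therefore must contain a blue edge
$vv'$. We choose $v$ and $v'$.

For $j'>j$, the set $\Gamma(v)\cap\Gamma(v')\cap C_{j'}$ has size
$\delta|C_{j'}|/k+o(N)$, by (c) and~\eqref{eq:special}. By (b)
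and~\eqref{eq:special}, each of $v,v'$ has at least
$\frac12(1+\delta)\delta|C_{j'}|/k-o(N)$ blue neighbours in this set. So
they have at least $\delta^2|C_{j'}|/k-o(N)\ge\theta|C_{j'}|$ common blue
neighbours in $C_{j'}$. This completes Step~$j$.

It remains to verify~\eqref{eq:hall} for the blue clique. Take any $s\ge1$
of its vertices in $V_H$, listed in the order of choice, and let $u_a$ be
the size of the union of the first $a$ sets $D(v)$, with $u_0=0$. By (c),
the $a$-th set meets the union of those from earlier steps in at most
$u_{a-1}/k+o(N)$ vertices. By~\eqref{eq:special}, it meets a set from the
same step in at most $\delta d+o(N)$ vertices. Thus
$u_a\ge(1-1/k)u_{a-1}+(1-\delta)d-o(n)$, and
$$u_s\ge(1-\delta)\,dk\bigl(1-(1-1/k)^s\bigr)-o(n).$$
The inequality $2k(1-(1-1/k)^s)\ge s+1$ holds for $s=1$ and, as $b>5/8$,
for $s=k$. By concavity it holds for all $s\in[k]$. Hence
$u_s\ge(s+1)n+k$. At most one vertex of the clique lies in $V_L$, and by (a)
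and (C2) it has at least $n+k$ blue neighbours. So~\eqref{eq:hall} holds
for all subsets, and we have a blue $S_n$, a contradiction.
\end{proof}

\section{The Value of the Limit}

We now solve the two fractional problems, starting with the lower bound.

\begin{theorem}\label{lower}
For every $k\ge4$ we have
$\hat r(S_n)\ge\bigl(\frac12k^2(k-2)-o(1)\bigr)n^2$.
\end{theorem}

\begin{proof}
Fix $\e\in(0,1)$, let $n$ be large, and put $\nu=(1-\e)n$ and $r=k-1\ge3$.
Let $G\to S_n$ and $V=V(G)$. We may assume that $e(G)\le k^3n^2$ and that
$G$ has no isolated vertices. If $s\in[r-1]$ and $p_1,\dots,p_s$ are thin
weights whose sum is at most $1$ everywhere, then
\begin{equation}\label{eq:rest}
\|1-p_1-\dots-p_s\|>r-s.
\end{equation}
Otherwise the remainder would be a sum of $r-s$ equal thin weights,
contrary to Lemma~\ref{round}.

Delete the vertices of $G$ one at a time, always taking a vertex of maximum
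degree in the current graph. Let $\nu\Delta(v)$ be the degree of $v$ when
it is deleted. These numbers do not increase during the process, so
$P_x=\{v\mid\Delta(v)\le x\}$ induces a graph of maximum degree at most
$x\nu$. Define
$$u(x)=\|V\setminus P_x\|,\qquad g(x)=u(x)-(r-x),\qquad
a=\int_0^1u(x)\,dx.$$
Counting each edge at its first deleted end, we obtain
\begin{equation}\label{eq:int}
\frac{e(G)}{k\nu^2}=\int_0^\infty u(x)\,dx,\qquad
a=\|V\setminus P_1\|+\frac{e(G[P_1])}{k\nu^2}.
\end{equation}
As $P_1$ is thin, \eqref{eq:rest} gives $a>r-1$.

\claim1 For every integer $s\in[2,r-1]$ and every $\tau\in(0,1)$ we have
$g(s-\tau)_-\le g(s+\tau)_+$.

\smallskip
Let $x=s-\tau$, $P=P_x$, $T=P_{s+\tau}\setminus P$ and
$\sigma=(1-\tau)/x\le1/2$. Choose $\theta\in[0,1/2]$ with
$\theta\|T\|=\min(\tau,\|T\|/2)$. Put
$$p_1=\dots=p_{s-1}=\frac1x\,1_P,\qquad p_s=\theta1_T+\sigma1_P.$$
The first $s-1$ weights are thin. So is the last one, with $p'=\theta1_T$
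and $p''=\sigma1_P$. Indeed, let $v\in P\cup T$. If $d_P(v)\le x$, then
$\|p'\|+d_{p''}(v)\le\tau+\sigma x=1$. If $d_P(v)>x$, then
$d_P(v)+d_T(v)\le x+2\tau$ and $\sigma\le1/2$ give
$$d_{p_s}(v)\le\tfrac12\bigl(x+2\tau-d_P(v)\bigr)+\sigma d_P(v)
\le\tau+\sigma x=1.$$
The weights add up to $1$ on $P$ and to $\theta$ on $T$. Since
$\|T\|=u(s-\tau)-u(s+\tau)$, inequality~\eqref{eq:rest} reads
$$u(s-\tau)-\min\Bigl(\tau,\ \frac{u(s-\tau)-u(s+\tau)}2\Bigr)>r-s.$$
So $g(s-\tau)>0$ or $g(s-\tau)+g(s+\tau)>0$. Either inequality implies
Claim~1.

\claim2 For every $\tau\in(0,1)$ we have $g(r-1+\tau)_-\le a-r+1$.

\smallskip
Let $x=r-1+\tau$. Choose $K\subset P_x$ minimising
$\|V\setminus K\|+e(G[K])/(k\nu^2)$, and let $T=P_x\setminus K$. Comparing
$K$ with $P_1$, we get $u(x)+\|T\|\le a$. Removing or adding one vertex
shows that $d_K\le1$ on $K$ and $d_K\ge1$ on $T$. Hence $d_T\le x-1$ on
$T$. Apply~\eqref{eq:rest} to $1_K$ and $r-2$ copies of the thin weight
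$1_T/(x-1)$. This gives
$$u(x)+\frac{\tau}{r-2+\tau}\,\|T\|>1,$$
so $(r-2)u(x)+\tau a>r-2+\tau$. Therefore
$$g(x)=u(x)-1+\tau>-\frac{\tau(a-r+1)}{r-2}\ge-(a-r+1),$$
which proves Claim~2.

\smallskip
By Claim~1, $\int_1^{r-1}g_-\le\int_2^rg_+$. Together with Claim~2 this
gives $\int_1^rg\ge-(a-r+1)$. By~\eqref{eq:int},
$$\frac{e(G)}{k\nu^2}\ge a+\frac{(r-1)^2}2-(a-r+1)=\frac{r^2-1}2
=\frac{k(k-2)}2.$$
As $\e$ is arbitrary, the theorem follows.
\end{proof}

Next we verify the hypothesis of Theorem~\ref{transfer}.

\begin{theorem}\label{frac}
Let $k\ge5$. Then every colouring of a split weight has a rich element or a
chain of order $k$.
\end{theorem}

\begin{proof}
Suppose that $(c_1,c_2)$ has neither. Partition $H=X\cup Y$ so that
$\Psi_1<1$ on $X$ and $\Psi_2<1$ on $Y$. Let $x=w(X)$, $y=w(Y)$ and
$h=x+y=k-2$. By symmetry, assume that $x\ge y$. Put
$e_\alpha=\sum_{i\in X,\,j\in Y}w_iw_jc_\alpha(i,j)$, so that
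\begin{equation}\label{eq:xy}
e_1+e_2\ge xy.
\end{equation}
Let $\zeta$ be a strictly increasing concave function on $[1,\infty)$, to
be specified later, with
\begin{equation}\label{eq:zeta}
\zeta(f)\ge\max\Bigl(1-\frac1f,\ \frac{1-\kappa/f}b\Bigr).
\end{equation}
For $0<s\le h$ define
$$\Phi(s)=\max_{0\le\lambda\le1}
\Bigl\{s\,\zeta\Bigl(\frac{h+\lambda}s\Bigr)-\lambda(s-1)_+\Bigr\}.$$

\claim1 We have $e_1<\Phi(x)$ and, if $y>0$, also $e_2<\Phi(y)$.

\smallskip
We prove the first inequality without using $x\ge y$; the second then
follows by symmetry. For $i\in X$ we have $d_1(i)\le\Psi_1(i)/b<8/5$, so
$d_2(i)\ge k-1-d_1(i)>2$. Let $L'=\{j\in L\mid d_2(j)\ge1\}$,
$\lambda=w(L\setminus L')$ and $W=X\cup L'$. For $i\in X$ and
$t\in\{1,2\}$ put
$$z_i=\sum_{j\in I\setminus W}w_jc_1(i,j),\qquad
\rho_i=\max\Bigl(1-z_i,\ \frac{1-bz_i}\kappa\Bigr),$$
$$E_i^t=\{j\in W\mid c_1(i,j)\ge1/t\}.$$
Note that $i\in E_i^t$. Also $0<\rho_i\le1$, because $bz_i\le\Psi_1(i)<1$.
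For $j\in L'$ put $\rho_j=1$.

For each $i\in X$ we choose $t(i)\in\{1,2\}$ such that
\begin{equation}\label{eq:E}
w\bigl(E_i^{t(i)}\bigr)<t(i)\,\rho_i.
\end{equation}
If $d_1(i)<1$, take $t(i)=1$; this works as
$w(E_i^1)\le d_1(i)-z_i<\rho_i$. Otherwise use
$$\bigl(\psi(1)-\psi(\tfrac12)\bigr)w(E_i^1)+\psi(\tfrac12)\,w(E_i^2)
\le\Psi_1(i)-bz_i<\kappa\rho_i.$$
By the definition of $\kappa$, we cannot have both $w(E_i^1)\ge\rho_i$ and
$w(E_i^2)\ge2\rho_i$, so a suitable $t(i)$ exists.

We construct a blue chain greedily, starting with all of $W$ available.
While some element of $X$ is available, choose such an element $i$ with the
least $\rho_i$, append $(i,t(i))$ to the chain, and make $E_i^{t(i)}$
unavailable. By~\eqref{eq:E}, the sum of $w_j/\rho_j$ over the newly
unavailable elements is less than $t(i)$. If some $j\in L'$ is still
available at the end, append $(j,1)$; the remaining sum is then at most
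$w(L')\le1$. Conditions (C1)--(C3) hold, and the order of the chain exceeds
$\sum_{j\in W}w_j/\rho_j$. This order is at most $k-1=h+1$, so
$$\sum_{i\in X}\frac{w_i}{\rho_i}<h+\lambda.$$

Each $z_i$ equals $1-\rho_i$ or $(1-\kappa\rho_i)/b$, so
$z_i\le\zeta(1/\rho_i)$. Each $j\in L\setminus L'$ satisfies
$\sum_{i\in X}w_ic_1(i,j)\ge(x-1)_+$. By Jensen's inequality,
$$e_1+\lambda(x-1)_+\le\sum_{i\in X}w_iz_i
<x\,\zeta\Bigl(\frac{h+\lambda}x\Bigr),$$
which proves Claim~1.

\smallskip
Suppose first that $k\ge6$, so $h\ge4$ and $x\ge2$. The function
$\zeta(f)=\frac85(1-1/f)$ satisfies~\eqref{eq:zeta}. The expression
defining $\Phi(x)$ decreases in $\lambda$, because
$\frac85x^2/h^2\le\frac25x\le x-1$. Thus $\Phi(x)=\frac85xy/h$, and $y>0$
by Claim~1. Also $\Phi(y)\le\frac85y(x+1)/(h+1)$. Hence
$$e_1+e_2<\frac85\Bigl(\frac14+\frac3{10}\Bigr)xy<xy,$$
contrary to~\eqref{eq:xy}.

Now let $k=5$. Here $h=3$, $b=0.67232$ and $\kappa=1.08183$, so
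$$\frac{1-\kappa/f}b\le\phi(f):=\frac32-\frac8{5f}.$$
Let $\zeta_0$ agree with $\phi$ for $f\ge15/11$, and with the tangent to
$\phi$ at $15/11$ for smaller $f$. Put $\zeta(f)=\min(f-1,\zeta_0(f))$.
This function is strictly increasing and concave.

To check~\eqref{eq:zeta}, note that $f-1\ge1-1/f$, and that
$f-1\ge\phi(f)$ because $2\sqrt{8/5}>5/2$. Next, $\zeta_0\ge\phi$ by
concavity, and $\phi(f)\ge1-1/f$ for $f\ge6/5$. Finally, the tangent is at
least $0.86f-0.85$, which exceeds $1-1/f$ because $2\sqrt{0.86}>1.85$.
Thus~\eqref{eq:zeta} holds, and $\zeta(f)=\phi(f)$ for $f\ge15/11$.

If $y\le4/5$, then $x>2$, and $\zeta(f)\le f-1$ gives $\Phi(x)\le y$. So
$y>0$ and $\Phi(y)=\frac32y-\frac25y^2$. We obtain
$$e_1+e_2<\tfrac52y-\tfrac25y^2\le(3-y)y=xy,$$
contrary to~\eqref{eq:xy}.

If $y>4/5$, then $3/2\le x<11/5$, and all relevant arguments of $\zeta$
exceed $15/11$. On this interval $\frac8{45}x^2\le x-1$, so the maximum
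defining $\Phi(x)$ is attained at $\lambda=0$ and equals
$\frac32x-\frac8{15}x^2$. Furthermore,
$$\Phi(y)=\frac32y-\frac8{15}y^2+\max_{0\le\lambda\le1}
\lambda\Bigl(\frac{8y^2}{15(3+\lambda)}-(y-1)_+\Bigr).$$
As a function of $y\in(0,3/2]$, the bracket is largest at $y=1$, so the last
term is at most $2/15$. Using $x+y=3$ and $xy\le9/4$, we get
$$\Phi(x)+\Phi(y)-xy\le\frac{xy}{15}-\frac16<0.$$
This again contradicts~\eqref{eq:xy}.
\end{proof}

Theorems~\ref{transfer}, \ref{lower} and~\ref{frac} together
prove~\eqref{eq:main}.

\begin{corollary}\label{main}
For every fixed $k\ge5$,
$$\hat r(S_n^{(k)})=\Bigl(\frac{k^2(k-2)}2+o(1)\Bigr)n^2.$$
\end{corollary}

\noindent{\bf Remark.} Letting $\e\to0$ slowly in the proof of
Theorem~\ref{transfer}, we obtain asymptotically extremal graphs with
$(1+o(1))k(k-1)n$ vertices. Their order is asymptotically least possible
too. Indeed, a graph on at most $k(k-1)n$ vertices can be split into $k-1$
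parts, each too small to contain $S_n$, and coloured as in
Lemma~\ref{round}.

\section{Further Cases}\label{further}

Theorem~\ref{frac} is false for $k=4$. Let $H=X\cup Y$, where $X$ has three
elements of weight $0.3$ and $Y$ has two elements of weight $0.55$, and let
$L$ be a single element. Join distinct elements of $X\cup L$ purely in blue
and distinct elements of $Y\cup L$ purely in red. Between $X$ and $Y$ put
$c_1=0.61$ and $c_2=0.39$. Then $d_1<1$ on $X$ and $d_2<1$ on $Y\cup L$. As
$\Psi_\alpha\le d_\alpha$, no element is rich, and every chain has order at
most $3$. We do not know whether the bound
$\hat r(S_n^{(4)})\ge(16-o(1))n^2$ of Theorem~\ref{lower} is sharp.

The cases $k=2,3$ also remain open. For $k=2$ the starburst is a double
star and~\eqref{eq:main} fails, since
$(n+1)^2\le\hat r(S_n^{(2)})\le(2n+1)^2$; see DeBiasio~\cite{deb}.

Finally, the book with spine $K_k$ and $n$ pages has size Ramsey number
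$\Theta(k2^kn^2)$ for large $n$~\cite{cfw}. It would be interesting to know
whether weights can give its leading constant as well.

\end{document}
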